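# Kazhdan–Lusztig polynomials of gammoids and trivially perfect graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a combinatorial interpretation of all coefficients of the Kazhdan–Lusztig polynomial of an arbitrary gammoid, and hence of every transversal matroid and every positroid. The objects counted are decorated quasi series-parallel matroids that occur as cells of a subdivision of the base polytope. It follows that these coefficients are #P functions. We also interpret the coefficients for all trivially perfect graphs, a class that contains the complete graphs. Both proofs are elementary.

## 1. Introduction

### 1.1. Overview

Kazhdan–Lusztig polynomials of Coxeter groups, toric $g$-polynomials, and Kazhdan–Lusztig polynomials of matroids are all defined by recursions full of cancellation, and all have non-negative coefficients for Hodge-theoretic reasons. For matroids, non-negativity was proved in the realizable case by Elias, Proudfoot, and Wakefield [EPW], and in general by Braden, Huh, Matherne, Proudfoot, and Wang [BHMPW]. Neither proof says what the coefficients count, and finding such a description is a basic open problem.

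Ferroni and Larson [FL24] solved it for braid matroids. They proposed a candidate built from quasi series-parallel matroids, and identified it by checking only a degree bound and a symmetry. We solve the problem for gammoids, where quasi series-parallel matroids also appear. This class is closed under minors and duality, and its members typically have no symmetry. Using their method of identification, we also handle all trivially perfect graphs. The problem remains open for general matroids and for general graphs.

### 1.2. Kazhdan–Lusztig polynomials of matroids

By [PXY, BV], the polynomials $P_M(t)$, for $M$ loopless, are determined by three conditions:

1. $P_M(t)=1$ if $\operatorname{rk}M=0$.
2. $\deg P_M(t)<\frac12\operatorname{rk}M$ otherwise.
3. The sum over flats $Z_M(t)=\sum_F t^{\operatorname{rk}F}P_{M/F}(t)$ is palindromic of degree $\operatorname{rk}M$.

We work with $\mathbf p(M)=z^{\operatorname{rk}M}P_M(z^{-2})$. The conditions then say that $\mathbf p(M)\in z\mathbb Z[z]$ in positive rank, and that

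$$\sum_F z^{-\operatorname{rk}F}\,\mathbf p(M/F)\quad\text{is invariant under } z\mapsto z^{-1}.\tag{1}$$

An invariant element of $z\mathbb Z[z]$ is zero. So, by induction on the rank, any candidate with these properties on a contraction-closed family equals $\mathbf p$. This is the criterion applied in [FL24].

### 1.3. The Kazhdan–Lusztig theory of gammoids and graphs

A *gammoid* is a contraction of a transversal matroid [Ox, §3.2]. Gammoids include the uniform, lattice path, transversal, cotransversal and series-parallel matroids, and all positroids [CH]. Positive formulas are known for uniform matroids [GPY], thagomizer graphs [Ge], and fans and whirls [LXY]. Beyond gammoids, they are known for wheels [LXY], sparse paving matroids [LNR], braid matroids [FL24], and Dowling geometries [FL26]. To our knowledge, the literature contains no such rule for transversal matroids or positroids.

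Ardila and Sanchez [AS] proved that $P_M(t)$ is valuative, and Ferroni and Schröter [FS] turned this into a tool for computation. Subdividing a base polytope therefore gives a formula for $P_M(t)$, but an alternating one. Our main step is to factor $\mathbf p$ into valuations that vanish on disconnected matroids, so that the negative terms disappear.

A connected graph is *trivially perfect* if it is the comparability graph of a rooted tree [Go]. Complete graphs, thagomizer graphs and connected threshold graphs are examples. Those containing $K_4$ do not give gammoids.

### 1.4. Main results

A *decoration* of a series-parallel matroid consists of a marked element and certain integers on the nodes of its decomposition tree (Definition 2.1). A decoration of a quasi series-parallel matroid is a decoration of each of its components.

Let $M$ be a matroid on $[n]$, and let $N$ be a decorated cell of a subdivision of its base polytope. List the components $E_1,\dots,E_k$ of $N$ in increasing order of their marks. We call $N$ *increasing* if

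$$\operatorname{rk}_N(E_1\cup\dots\cup E_s)=\operatorname{rk}_M(E_1\cup\dots\cup E_s)\qquad\text{for all } s.$$

**Theorem 1.1.** *Let $M$ be a loopless matroid of rank $r$ on $[n]$, and let $\mathcal S$ be a subdivision of its base polytope into quasi series-parallel matroids. Then $[t^i]P_M(t)$ is the number of increasing decorated cells of $\mathcal S$ with $r-2i$ components. Every gammoid has an explicit such subdivision.*

For $i=0$, this recovers the unique increasing chain in the usual EL-labeling of a geometric lattice [Bj].

**Corollary 1.2.** *For loopless gammoids presented as contractions of transversal matroids, the function $(M,i)\mapsto[t^i]P_M(t)$ is in #P.*

The objects in the second theorem are defined in Section 2.3.

**Theorem 1.3.** *Let $G$ be a connected trivially perfect graph. Then $[t^i]P_{M(G)}(t)$ is the number of assemblies of Dyck trees on the vertices of $G$ with $i$ negative vertices and no low links.*

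Both classes are closed under contraction up to simplification, so summing over flats also interprets their $Z$-polynomials.

## 2. Background

Our matroid terminology is that of [Ox].

### 2.1. Series-parallel matroids and their decorations

A matroid is *series-parallel* if it is connected and has no $U_{2,4}$ or $M(K_4)$ minor. Following [FL24], it is *quasi series-parallel* if all its components are series-parallel. The quasi series-parallel matroids are exactly the binary gammoids [Ox, Theorem 10.4.8]. They are graphic and form a minor-closed class.

A *network* is a series-parallel matroid $N$ with at least two elements, together with an element $j$. Its beta invariant is $1$ [Br]. If $N$ has at least three elements, then $\beta(N\setminus j)+\beta(N/j)=1$, so exactly one of these two minors is disconnected. Accordingly, $N$ is the series or the parallel connection along $j$ of two smaller networks $N_1,N_2$ [Ox, §7.1]. We take $E(N_1)-j$ to be the component containing the least element.

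Iterating gives the *decomposition tree* of $(N,j)$. It is a binary tree with series and parallel nodes, whose leaves are the elements of $E(N)-j$.

For $X\subseteq E(N)-j$, put $X_i=X\cap E(N_i)$. We use the following standard facts.

- **(P)** For a parallel connection, $\operatorname{rk}N=\operatorname{rk}N_1+\operatorname{rk}N_2-1$. The set $X$ fails to span $j$ exactly when both $X_i$ fail to span $j$.
- **(S)** For a series connection, $\operatorname{rk}N=\operatorname{rk}N_1+\operatorname{rk}N_2$. The set $X$ spans $j$ exactly when both $X_i$ span $j$.

For the sets $X$ described in (P) and in (S) respectively, we have $N|X=\bigoplus_i N_i|X_i$ and $N/(X\cup j)=\bigoplus_i N_i/(X_i\cup j)$.

**Definition 2.1.** Let $(N,j)$ be a network on a set of integers. Choose an integer $c_v\ge0$ for each internal node $v$ of its tree, and give each node a pile of tokens as follows.

- A leaf $e$ gets one token, white if $e<j$ and black if $e>j$.
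- At a series node $v$, discard $c_v$ white tokens from each child's pile, and merge the two piles.
- At a parallel node $v$, first *withdraw* one token from each child's pile: black if black has a strict majority there, and white otherwise. Then discard $c_v$ white tokens from each pile and merge. Finally, add one token of the majority color. In a tie, add black if both withdrawn tokens were black, and white otherwise.

The choice $(c_v)$ is *legal* if it never requires removing a token that is absent. A *decoration of $N$ with mark $j$* is a legal choice for which the root has exactly one more black token than white tokens. A coloop $j$ has one decoration, with mark $j$. A loop has none.

**Example 2.2.** For the circuit $U_{3,4}$, all nodes are series nodes. Mark $2$ gives one white and two black tokens, so there is one decoration. Mark $3$ gives one decoration, in which both white tokens are discarded. Marks $1$ and $4$ give none. This agrees with $P_{U_{3,4}}(t)=1+2t$.

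### 2.2. Quasi series-parallel subdivisions

The base polytope $\mathcal P(M)$ has dimension $|E(M)|$ minus the number of components of $M$. A *subdivision* is a polyhedral complex of base polytopes whose union is $\mathcal P(M)$. Its members, of all dimensions, are its *cells*, and we identify them with matroids. A function $f$ is a *valuation* if, for every subdivision,

$$f(M)=\sum_{N\text{ interior cell}}(-1)^{\dim\mathcal P(M)-\dim\mathcal P(N)}f(N).\tag{2}$$

**Lemma 2.3.** *For a chain $S_1\subset\dots\subset S_m$ and integers $r_i$, the indicator function of the condition "$\operatorname{rk}S_i=r_i$ for all $i$" is a valuation.*

*Proof.* Ardila, Fink, and Rincón [AFR, §§3–4] show that the indicator of $\mathcal P(N)\cap C\neq\varnothing$ is a valuation for every closed convex set $C$. Take $C=\{x: x(S_i)\ge r_i\text{ for all }i\}$. By the greedy algorithm, $\mathcal P(N)$ meets $C$ exactly when $\operatorname{rk}_NS_i\ge r_i$ for all $i$. Now take differences. ∎

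Subdivisions into series-parallel matroids were studied by Speyer [Sp]. The following ones are generic instances, after contraction, of the Stiefel subdivisions of Fink and Rincón [FR].

Write a gammoid on $[n]$ as $M=T/X$, with $T$ transversal and $X$ independent. Present $T$ by a bipartite graph $\Gamma$ between $[n]\sqcup X$ and a set $D$ of size $\operatorname{rk}T$. Give the edges of $\Gamma$ distinct powers of $2$ as weights $\omega$. For a basis $B$ of $M$, let $w(B)$ be the least weight of a perfect matching between $B\cup X$ and $D$. Let $\mathcal S_\Gamma$ be the regular subdivision of $\mathcal P(M)$ with heights $w$.

**Proposition 2.4.** *Every cell of $\mathcal S_\Gamma$ is the base polytope of a quasi series-parallel matroid.*

*Proof.* The vertices of a cell are the bases minimizing $w(B)-x(B)$, for some $x\in\mathbb R^n$. This is an assignment problem. By linear programming duality, there are potentials $u_d,v_e$ and a set $C\subseteq[n]$ with the following property. The optimal matchings are exactly those that cover $D\cup X\cup C$ and use only edges with $\omega_{de}=u_d+v_e$.

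These edges form a forest $\Phi$, because a cycle would give a vanishing signed sum of distinct powers of $2$. A forest has at most one perfect matching between any two sets, so its $0/1$ biadjacency matrix represents its transversal matroid $T_\Phi$ over $\mathbb F_2$. Thus $T_\Phi$ is a binary gammoid. The cell is $T_\Phi/(X\cup C)$ with the elements of $C$ added as coloops. ∎

**Example 2.5.** The hyperplanes $x_1+x_2=1$ and $x_4+x_5=1$ cut $\mathcal P(U_{3,5})$ into three maximal cells.

| Cell | Marks of its decorations |
|---|---|
| $1,2$ parallel | $3,\ 4$ |
| triangles $123$ and $345$ | $2$ |
| $4,5$ parallel | $2,\ 3$ |

Hence $[t]P_{U_{3,5}}(t)=5$.

Now consider $U_{4,6}$. An increasing cell with two components is a coloop $e$ together with a decorated cell of $U_{4,6}/e\cong U_{3,5}$ whose mark exceeds $e$. A mark in position $m$ allows $m$ choices of $e$. Hence $[t]P_{U_{4,6}}(t)=3+4+2+2+3=14$.

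### 2.3. Dyck trees

Let $G$ be the comparability graph of a rooted tree on a set $V$. Write $u\prec v$ if $u$ is a proper ancestor of $v$, and fix a total order on $V$ that extends $\prec$. Call $K\subseteq V$ *rooted* if one of its elements, its *top*, is an ancestor of all the others. Equivalently, $G[K]$ is connected.

We read a word in $+$ and $-$ as a path with up and down steps, starting at height $0$. The word is *ballot* if the path never goes below $0$.

Given a rooted set $K$, assign to each non-top vertex $v$ a sign and a *parent* $u\in K$ with $u\prec v$. Define a word $w(u)$ recursively by concatenating, over the children $v$ of $u$ in increasing order,

$$-\,w(v)\ \text{ if $v$ is negative},\qquad w(v)\,{+}\ \text{ if $v$ is positive}.$$

This structure is a *signed tree* if $w(v)$ is ballot for every positive $v$. Its *word* is $w(\text{top})$. It is a *Dyck tree* if its word is ballot and ends at height $0$. In particular, a single vertex is a Dyck tree.

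**Definition 2.6.** Let $K$ be rooted, with top $\rho$. An *assembly* on $K$ consists of:

- a partition of $K-\rho$ into rooted *blocks*, with a Dyck tree on each block;
- for each block, a *link* from its top $v$ to a vertex $u\in K$ with $u\prec v$.

If $u\ne\rho$, then adding $v$ as a new leaf child of $u$ singles out a position in the word of the block containing $u$. The link is *low* if this position has height $0$, and *high* otherwise. Links to $\rho$ are neither low nor high.

An assembly with $i$ negative vertices has $|K|-1-2i$ blocks.

**Example 2.7.** Let $G$ be the complete graph on $\{0,\dots,n\}$, and consider assemblies with one negative vertex and no low links. Such an assembly has one block $a<b<c$, in which $b$ is a positive and $c$ a negative child of $a$. This block links to $0$. Each vertex strictly between $b$ and $c$ links to $0$ or to $a$, and all remaining vertices link to $0$. The totals for $n=3,4,5,6$ are $1,5,16,42$, in agreement with [FL24].

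## 3. Proof of the main results

### 3.1. An ordered factorization

Let $\mathcal H$ be the algebra of $\mathbb Z[z^{\pm1}]$-valued functions on all matroids whose ground set is contained in $[n]$, with product

$$(\varphi\psi)(N)=\sum_{X\subseteq E(N)}\varphi(N|X)\,\psi(N/X).$$

The unit $1$ is the indicator of the empty matroid. Call $\varphi$ *multiplicative* if $\varphi(\varnothing)=1$ and $\varphi(N\oplus N')=\varphi(N)\varphi(N')$. Multiplicative functions form a group.

Among the functions with $\varphi(\varnothing)=1$, let $\mathcal H^+$ consist of those whose other values lie in $z\mathbb Z[z]$. Let $\mathcal H^-$ consist of those whose values lie in $\mathbb Z[z^{-1}]$. These are groups with trivial intersection.

Let $\alpha_e$ and $\lambda_e$ be the indicators of the coloop and the loop on $\{e\}$. For $S\subseteq[n]$, let $U_S(z)$ send $N$ to $z^{\operatorname{rk}N}$ if $E(N)\subseteq S$, and to $0$ otherwise. Put $U=U_{[n]}$. For $e\notin S$, additivity of rank gives

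$$U_{S\cup e}(z)=U_S(z)(1+\lambda_e+z\alpha_e)=(1+\lambda_e+z\alpha_e)U_S(z).\tag{3}$$

Consequently $U_S(z)$ commutes with $\lambda_e+z\alpha_e$ for every $e$, whether or not $e\in S$.

Extend $\mathbf p$ by zero to matroids with loops, so that $\mathbf p\in\mathcal H^+$. Let $\overline{\mathbf p}$ be its image under $z\mapsto z^{-1}$. Then (1) reads $U(z^{-1})\mathbf p=U(z)\overline{\mathbf p}$, that is,

$$U(z^{-1})^{-1}U(z)=\mathbf p\,\overline{\mathbf p}^{\,-1}.\tag{4}$$

This is a Birkhoff factorization, of the kind used for Hopf algebras in [CK]. We compute it one element at a time.

Put $b_0=U(z^{-1})^{-1}\in\mathcal H^-$. Given $b_{j-1}\in\mathcal H^-$, let $g_j$ be its constant term in $z^{-1}$, and define

$$A_j=g_j\alpha_jg_j^{-1},\qquad b_j=(1-zA_j)\,b_{j-1}\,(1+\lambda_j+z\alpha_j),\qquad p_j=(1+zA_1)\cdots(1+zA_j).$$

A product vanishes if two of its factors are supported on ground sets containing $j$. Hence $A_j^2=0$ and

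$$b_j=b_{j-1}(1+\lambda_j)+z(b_{j-1}\alpha_j-A_jb_{j-1}).$$

The coefficient of $z$ here is $g_j\alpha_j-A_jg_j=0$. So $b_j\in\mathcal H^-$, and the recursion continues. By (3) and induction,

$$U(z^{-1})\,p_j\,b_j=U_{[j]}(z).\tag{5}$$

**Proposition 3.1.** *We have $\mathbf p=(1+zA_1)\cdots(1+zA_n)$. Each $A_j$ is an integer combination of products of the $\alpha_e$ and $\lambda_e$. It vanishes on disconnected matroids, on matroids of even rank, and on matroids not containing $j$. All the $p_j$, $b_j$ and $g_j$ are multiplicative.*

*Proof.* By (4) and (5), $p_nb_n=\mathbf p\,\overline{\mathbf p}^{\,-1}$. Hence $\mathbf p^{-1}p_n\in\mathcal H^+\cap\mathcal H^-=\{1\}$.

The second assertion follows from (3) and the recursion, since the inverses involved are finite geometric series. Clearly $A_j$ vanishes on matroids not containing $j$.

The property $\varphi(N)\in z^{\operatorname{rk}N}\mathbb Z[z^{\pm2}]$ holds for $\lambda_e$ and $z\alpha_e$. It is preserved by sums, products, inverses and constant terms. So it holds for $zA_j$, and $A_j$ vanishes in even rank.

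The function $b_0$ is multiplicative. Suppose that $b_{j-1}$ is multiplicative, so that $g_j$ is too. If $j\in E(N)$ and $N'$ is nonempty, then

$$A_j(N\oplus N')=A_j(N)\cdot(g_jg_j^{-1})(N')=0.$$

Thus $A_j$ vanishes on disconnected matroids. It follows that $1\pm zA_j$ is multiplicative, as is $1+\lambda_j+z\alpha_j$. Hence so are $b_j$ and $p_j$. ∎

### 3.2. The factors on series-parallel matroids

**Proposition 3.2.** *If $N$ is series-parallel, then $A_j(N)$ is the number of decorations of $N$ with mark $j$.*

*Proof.* On one-element matroids $A_j$ agrees with $\alpha_j$, as required. Now fix $j$, and use (5) to define the multiplicative function

$$Z=U(z^{-1})\,p_{j-1}=U_{[j-1]}(z)\,b_{j-1}^{-1}.$$

For a network $(N,j)$ of rank $r$, put

$$R_N=(-1)^{r-1}(Z^{-1}\alpha_jZ)(N),\qquad W_N=(-1)^r(Z^{-1}\lambda_jZ)(N),\qquad a_N=A_j(N).$$

*Step 1: product rules.* For multiplicative $\varphi$, the value $(\varphi\alpha_j\varphi^{-1})(N)$ is the sum of $\varphi(N|X)\varphi^{-1}(N/(X\cup j))$ over the sets $X\subseteq E(N)-j$ that do not span $j$. The value $(\varphi\lambda_j\varphi^{-1})(N)$ is the same sum over the sets that do span $j$. Applying (P) and (S) with $\varphi=Z^{-1}$ and $\varphi=g_j$ gives

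$$R_N=R_{N_1}R_{N_2},\quad a_N=a_{N_1}a_{N_2}\quad\text{(parallel)},\qquad\qquad W_N=W_{N_1}W_{N_2}\quad\text{(series)}.\tag{6}$$

*Step 2: passing between $R$ and $W$.* The commutation following (3), applied to the two expressions for $Z$, gives

$$Z^{-1}(\lambda_j+z\alpha_j)Z=b_{j-1}(\lambda_j+z\alpha_j)b_{j-1}^{-1},$$

$$Z^{-1}(\lambda_j+z^{-1}\alpha_j)Z=p_{j-1}^{-1}(\lambda_j+z^{-1}\alpha_j)p_{j-1}.$$

The first right-hand side is $zA_j$ plus terms of degree at most $0$. The second is $\lambda_j+z^{-1}\alpha_j+\alpha_j\tau-\tau\alpha_j$ plus terms of positive degree, where $\tau=A_1+\dots+A_{j-1}$.

We evaluate both at $N$. Here $j$ is neither a loop nor a coloop, and $a_N=0$ if $r$ is even. We obtain

$$zR_N-W_N=a_Nz+(\text{degree}\le0),\qquad z^{-1}R_N-W_N=\pm\tau(N/j)+(\text{degree}\ge1).$$

Write $R_k$ and $W_k$ for the coefficients of $z^k$. For every network, it follows that

$$R_k=W_{k-1}\ \ (k\le0),\qquad R_k=W_{k+1}\ \ (k\ge1),\qquad a_N=W_{-1}-W_1.\tag{7}$$

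For a parallel connection, $N/j$ is disconnected, so $\tau(N/j)=0$. In that case we also have

$$W_k=R_{k+1}\ \ (k\le0),\qquad W_1=R_0-a_N,\qquad W_k=R_{k-1}\ \ (k\ge2).\tag{8}$$

*Step 3: tokens.* Give a pile of $\ell$ white and $m$ black tokens the weight

$$\chi(\ell,m)=z^{-m}(z^{\ell}+z^{\ell-2}+\dots+z^{-\ell}).$$

The Clebsch–Gordan rule says that

$$\chi(\ell_1,m_1)\,\chi(\ell_2,m_2)=\sum_{c=0}^{\min(\ell_1,\ell_2)}\chi(\ell_1+\ell_2-2c,\ m_1+m_2).\tag{9}$$

We claim that $W_N$ is the total weight of the root pile over all legal choices. We argue by induction on the tree.

For a leaf $e$, the polynomial $W_N$ is the value of $Z$ on the coloop $e$. This is $z^{-1}+z=\chi(1,0)$ if $e<j$, and $z^{-1}=\chi(0,1)$ if $e>j$. At a series node, the claim follows from (6) and (9).

Consider a parallel node. The linear map $W\mapsto R$ in (7) sends $\chi(\ell,m)$ to

- $\chi(\ell,m-1)$ if $\ell<m$;
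- $\chi(\ell-1,m)$ if $\ell\ge m$ and $\ell>0$;
- $0$ if $\ell=m=0$.

This is the withdrawal rule. By (6) and (9), $R_N$ is therefore the total weight of the merged piles, before the last token is added.

The functional $W_{-1}-W_1$ takes the value $1$ on $\chi(\ell,m)$ if $m=\ell+1$, and the value $0$ otherwise. So $a_N=a_{N_1}a_{N_2}$ counts the pairs of legal choices for which both children have $m=\ell+1$. These pairs, with $c_v=0$, are exactly the choices that lead to a tie after two black withdrawals.

If we omit the term $-a_N$, the map (8) sends $\chi(\ell,m)$ to $\chi(\ell+1,m)$ when $\ell\ge m$, and to $\chi(\ell,m+1)$ when $\ell<m$. The omitted term subtracts $z$ once for each of the ties just described. Since $\chi(\ell+1,\ell)-z=\chi(\ell,\ell+1)$, this makes the added token black in exactly those cases. The claim follows.

Finally, by (7) and the claim, $a_N=W_{-1}-W_1$ counts the legal choices with $m=\ell+1$ at the root. ∎

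### 3.3. Gammoids

*Proof of Theorem 1.1.* The last sentence is Proposition 2.4. Put $k=r-2i$. By Proposition 3.1,

$$[t^i]P_M(t)=[z^k]\,\mathbf p(M)=\sum_{j_1<\dots<j_k}\ \sum_{(E_1,\dots,E_k)}\ \prod_{s=1}^kA_{j_s}\big((M|F_s)/F_{s-1}\big).$$

The inner sum runs over ordered partitions of $[n]$ with $j_s\in E_s$, and $F_s=E_1\cup\dots\cup E_s$.

Fix one term, and regard it as a function $f$ of the matroid. A product of $\alpha$'s and $\lambda$'s is either zero or an indicator function as in Lemma 2.3. Hence $f$ is a valuation.

Let $M'=\bigoplus_s(M|F_s)/F_{s-1}$, so that $f(M)=f(M')$. The polytope $\mathcal P(M')$ is the face of $\mathcal P(M)$ on which $x(F_s)=\operatorname{rk}_MF_s$ for all $s$, and its dimension is at most $n-k$. The cells of $\mathcal S$ contained in this face subdivide it. They are exactly the cells $N$ such that every $E_s$ is a union of components of $N$ and $\operatorname{rk}_NF_s=\operatorname{rk}_MF_s$ for all $s$.

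For such a cell, $f(N)=\prod_sA_{j_s}(N|E_s)$. This vanishes unless every $N|E_s$ is connected. In that case $\dim\mathcal P(N)=n-k$, so $N$ is a maximal cell of the face and appears in (2) with sign $+1$.

By Proposition 3.2, $f(M)$ therefore counts the increasing decorated cells with components $E_1,\dots,E_k$ and marks $j_1,\dots,j_k$. Summing over all terms completes the proof. ∎

*Proof of Corollary 1.2.* We use $\mathcal S_\Gamma$. A decorated quasi series-parallel matroid $N$ has a unique encoding of polynomial size by its marks, its decomposition trees and the integers $c_v$. Validity of the encoding and the rank conditions can be checked in polynomial time. It remains to test whether $N$ is a cell.

Compute the average $y$ of the vertices of $\mathcal P(N)$ by the matrix-tree theorem. Then find a fractional matching in $\Gamma$ of least weight, with degrees $y$ on $[n]$ and degrees $1$ on $X\cup D$. Reject if there is none.

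Otherwise, let $N'$ be the cell containing $y$ in its relative interior. By the proof of Proposition 2.4, the optimum is supported on a forest and is unique. It is a positive combination of the optimal matchings of all the bases of $N'$. Hence its support $\Phi$, together with $C=\{e:y_e=1\}$, describes $N'$ as in that proof. This gives a binary matrix for $N'$. We test $N=N'$ by comparing the fundamental circuits of one basis. ∎

**Remark 3.3.** Proposition 3.1 holds for all matroids, but its factors are not always non-negative. For example, $A_2(M(K_4))=-1$ when $1$ and $2$ are disjoint edges. For trivially perfect graphs we use a different argument.

### 3.4. Trivially perfect graphs

*Proof of Theorem 1.3.* The flats of $G[K]$ are the partitions $\pi$ of $K$ into rooted sets. Two parts are adjacent exactly when their tops are comparable. So the contraction by $\pi$ simplifies to $G[\operatorname{tops}(\pi)]$.

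For $\mathbb Z[z^{\pm1}]$-valued functions on rooted sets that equal $1$ on singletons, put

$$(\varphi*\psi)(K)=\sum_\pi\psi(\operatorname{tops}(\pi))\prod_{B\in\pi}\varphi(B).$$

These functions form a group. Indeed, $*$ is composition of the substitutions $x_u\mapsto\sum_{\operatorname{top}K=u}\varphi(K)\prod_{v\in K}x_v$, taken modulo all $x_v^2$. Define:

- $\zeta(K)=z^{-(|K|-1)}$;
- $p(K)=\sum z^{\#\text{blocks}}$, over the assemblies on $K$ with no low links;
- $q(K)=\sum(-z)^{\#\text{blocks}}$, over the assemblies on $K$ with no high links;
- $y(K)=(-1)^{|K|-1}\sum z^{\text{final height}}$, over the words of all signed trees on $K$.

We prove three statements:

- **(a)** $y$ is invariant under $z\mapsto z^{-1}$;
- **(b)** $y*\zeta=q$;
- **(c)** $q*p$ is the identity.

Together they show that $\zeta*p=y^{-1}$ is invariant, which is condition (1). Since $p(K)\in z\mathbb Z[z]$ for $|K|>1$, the criterion of Section 1.2 then gives $p(K)=\mathbf p(M(G[K]))$, which is the theorem.

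*Proof of (a).* We use the bracket rule for $\mathfrak{sl}_2$-crystals. Repeatedly cancelling adjacent pairs $+-$ reduces a word to $-^a+^b$; call $(a,b)$ its *type*. Call a multiset of words *balanced* if the number of words of type $(a,b)$ depends only on $a+b$. A balanced multiset has a symmetric distribution of final heights. Two operations preserve this property.

The first is concatenation. Let the types of the two factors run over $a+b=\ell$ and $a'+b'=\ell'$. For each $c\le\min(\ell,\ell')$, the pairs with $\min(b,a')=c$ produce every type of sum $\ell+\ell'-2c$ exactly once.

The second replaces each word $w$ by $-w$, and also by $w+$ if $w$ is ballot. It turns the types of sum $\ell$ into the types of sum $\ell+1$, each occurring once.

Now fix the vertex sets of the subtrees hanging from the top of $K$. By induction and these two operations, the words of the resulting signed trees form a balanced multiset. This proves (a).

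*Proof of (b).* Let $q'(K)$ be the part of the sum $y(K)$ coming from trees in which all children of the top are positive. A subtree on a set $B$ that hangs negatively from the top contributes a factor $-z^{-1}y(B)$ to $y$. In $y*\zeta$, a part $B$ not containing the top contributes a factor $z^{-1}y(B)$. These two possibilities cancel, so $y*\zeta=q'$.

It remains to show that $q'=q$. Take a tree counted by $q'$; its word is ballot. Match each $-$ with the nearest earlier unmatched $+$. The children of the top are then unmatched.

If a vertex $v$ is unmatched, the factor $w(v)+$ is closed under the matching. Indeed, $w(v)$ is ballot, and no matched pair encloses an unmatched letter.

Cut the tree above every unmatched vertex, and record the cut edges as links. Matched pairs stay in the same block, so each block is a Dyck tree. No link is high, again because no matched pair encloses an unmatched letter.

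Conversely, take an assembly with no high links, and make the top $v$ of each block a positive child of the vertex to which it links. Working upward from the deepest blocks, this inserts ballot factors $w(v)+$ at positions of height $0$ in the word of each block. Such insertions preserve all ballot conditions and all matched pairs, and leave $v$ unmatched.

The two constructions are inverse to each other. The final height equals the number of blocks, which has the parity of $|K|-1$. Hence $q'=q$.

*Proof of (c).* This is a tree inversion in the manner of Drake [Dr]. A term of $(q*p)(K)$ is an assembly on $K$ whose blocks are colored *inner*, if they come from $q$, or *outer*, if they come from $p$. Its weight is $z^{\#\text{blocks}}(-1)^{\#\text{inner blocks}}$. The colorings that occur are exactly those satisfying two conditions:

- every block receiving a high link is outer;
- every block whose own link is low is inner.

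Suppose that $|K|>1$. Some block links to the top of $K$, so there are blocks whose link is not low. Among them, choose the one with the largest top. Any block linked to it has a larger top, and so that link is low. The chosen block is therefore subject to neither condition, and changing its color is a sign-reversing involution. Hence $(q*p)(K)=0$. ∎
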